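\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf Influence of the reaction on a field-road model:\\ spreading without the KPP hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a field-road model, a reaction-diffusion equation is coupled to a diffusion equation on the boundary of its domain. In half-planes and cones, the invasion shape has so far been known only for KPP reactions. We determine it for all monostable, ignition and positively unbalanced bistable reactions, in every asymptotically conical field, in terms of a single speed along the road. We then prove that a road whose diffusivity is at most twice that of the field never accelerates the invasion, whatever the reaction. This ratio is the exact threshold if and only if the planar front of minimal speed is pulled.
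\end{abstract}

\section{Introduction, known results and statement of the problem}

\subsection{Field-road models and the KPP hypothesis}

For a large class of reactions $f$, the solutions of
\begin{equation}\label{free}
\partial_t v-d\Delta v=f(v),\qquad t>0,\ X\in\R^2,
\end{equation}
with sufficiently large compactly supported data invade the plane at the minimal speed $c_0$ of planar fronts \cite{AW}. Under the KPP hypothesis $0<f(v)\le f'(0)v$ on $(0,1)$, one has $c_0=2\sqrt{df'(0)}$. This hypothesis excludes populations with an Allee effect, as well as combustion models.

To describe the effect of a road on an invasion, Berestycki, Roquejoffre and Rossi \cite{BRR1} coupled \eqref{free}, set in a field $\Omega$, to a diffusion equation on $\partial\Omega$:
\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t u-D\partial_{ss}u=\mu(v-u)&\text{on }\partial\Omega,\\
\partial_t v-d\Delta v=f(v)&\text{in }\Omega,\\
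d\partial_n v=\nu(u-v)&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $d,D,\mu,\nu>0$, $s$ is the arclength and $n$ is the outer normal. We have multiplied the density on the road by $\mu/\nu$, so that the invaded state is $(1,1)$.

The KPP case is well understood. In a half-plane, the speed along the road exceeds $c_0$ exactly when $D>2d$, and it grows like $\sqrt D$ \cite{BRR1}. The invasion shape is computed in \cite{BRR3}. Ducasse \cite{Du} showed, by means of almost radial supersolutions with a boundary layer, that the speed along the road is the same in a conical field. Henderson and Lam \cite{HL} obtained the whole shape in convex cones through a Hamilton-Jacobi equation. All these results use the fact that solutions of the linearized system are supersolutions.

Much less is known for other reactions. For an ignition reaction in a \emph{strip}, Dietrich constructed travelling waves \cite{D1} and proved that their speed grows like $\sqrt D$ \cite{D2}. The Cauchy problem in the strip is studied by Dietrich and Roquejoffre \cite{DR}. The case of the half-plane is left open in \cite{D2}, where it is described as ``a deep and non-trivial question''. For a related free boundary model, Caffarelli and Roquejoffre \cite{CR} proved that the front of a travelling wave in a half-plane is asymptotic to an oblique line. To our knowledge, the invasion shape of \eqref{syst} and the range of $D$ for which the road has no effect have not been studied successfully outside the KPP case, even in a half-plane. These are the two questions that we address.

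\subsection{General reactions and main results}

\begin{hyp}\label{hf}
Reaction. The function $f\in C^1([0,1])$ satisfies $f(0)=f(1)=0$ and $\int_0^1f>0$. There is $\sigma\in[0,1)$ such that $f\le0$ on $[0,\sigma]$ and $f>0$ on $(\sigma,1)$.
\end{hyp}

This covers the monostable ($\sigma=0$), ignition and bistable cases. We set
\[
r=\max\{f'(0),0\},\qquad F(v)=\int_0^vf,\qquad L=\max_{[0,1]}f'.
\]
One always has $c_0\ge2\sqrt{dr}$. We call the reaction \emph{pulled} if equality holds.

\begin{hyp}\label{ho}
Field. We have $\Omega=\{(x,y):y>\rho(x)\}$, where $\rho'$ and $\rho''$ are bounded, $\rho''$ is uniformly H\"older continuous, and $\rho'(x)\to\pm a$, $\rho''(x)\to0$ as $x\to\pm\infty$, for some $a\in\R$.
\end{hyp}

Both hypotheses are assumed throughout. The half-plane $\HH=\{y>0\}$ is the main example. Unlike in \cite{Du}, the road need not have asymptotes. We call $\cK=\{y\ge a|x|\}$ the limit cone. In terms of the polar angle $\theta$ measured from the vertical axis, $\cK=\{|\theta|\le\theta_0\}$ with $\theta_0\in(0,\pi)$. The angle between $X\in\cK$ and the nearest edge is $\psi(X)=\theta_0-|\theta|$. We write $e(\vt)=(\cos\vt,\sin\vt)$, $e_1=e(0)$ and $e_2=e(\pi/2)$.

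Let us describe the contribution of the linearized system. For $\alpha\in\R$, let $\beta(\alpha)=0$ if $(D-d)\alpha^2\le r$. Otherwise, let $\beta(\alpha)$ be the positive root of
\begin{equation}\label{beta}
(D-d)\alpha^2=r+d\beta^2+\frac{\mu d\beta}{\nu+d\beta}.
\end{equation}
Define
\begin{gather*}
H(\alpha)=r+d\alpha^2+d\beta(\alpha)^2,\qquad \cH(p)=\max\{H(p_1),\,r+d|p|^2\},\\
W_\lin=\{\xi\in\R^2:\ \xi\cdot p\le\cH(p)\text{ for all }p\in\R^2\},\qquad c_\lin=\inf_{\lambda>0}H(\lambda)/\lambda .
\end{gather*}
The function $H$ is the road Hamiltonian of \cite{HL}. If $r>0$, then $c_\lin$ is the speed of \cite{BRR1}, and the upper half of $W_\lin$ is the shape of \cite{BRR3}. If $r=0$, then $W_\lin=\{0\}$.

In Definition \ref{defc} we introduce a speed $c_*\ge\max\{c_0,c_\lin\}$, which depends on $f,d,D,\mu,\nu$ but not on $\Omega$. Let
\begin{equation}\label{W}
W=\conv\big(\overline B_{c_0}\cup W_\lin\cup\{\pm c_*e_1\}\big).
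\end{equation}
We set $c_W(\psi)=\max\{c:c\,e(\psi)\in W\}$ for $0\le\psi\le\pi/2$, and $c_W(\psi)=c_0$ for $\psi>\pi/2$. This function is continuous and $c_W(0)=c_*$. Finally, let
\[
W_\Omega=\{X\in\cK:\ |X|\le c_W(\psi(X))\}.
\]
We write $w=(u,v)$. A statement on $w(t,X)$ concerns $v(t,X)$, and also $u(t,X)$ if $X\in\partial\Omega$.

\begin{theorem}\label{main}
There are $m_0<1$ and $R_0>0$, depending only on $f$ and $d$, with the following property. Let $w$ solve \eqref{syst} with a continuous, compactly supported initial datum with values in $[0,1]$. Let $t_n\to+\infty$ and $X_n\in\overline\Omega$.
\begin{enumerate}
\item[(i)] If $\liminf\dist(X_n/t_n,W_\Omega)>0$, then $w(t_n,X_n)\to0$.
\item[(ii)] Assume that, at some time, $v\ge m_0$ on a disc of radius $R_0$ contained in $\Omega$. If $X_n/t_n$ converges to a point of $\kappa W_\Omega$ with $0\le\kappa<1$, and $|X_n|\to\infty$, then $w(t_n,X_n)\to1$.
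\end{enumerate}
The condition $|X_n|\to\infty$ can be dropped if $f\ge0$ or if $\Omega=\HH$. If $f'(0)>0$, every nonzero solution satisfies the assumption of (ii).
\end{theorem}

Thus $c_*$ is the speed along the road, for every opening of the cone. If $f'(0)\le0$, formula \eqref{W} becomes
\[
c_W(\psi)=\frac{c_0}{\cos\big((\vt_*-\psi)_+\big)},\qquad\cos\vt_*=\frac{c_0}{c_*}.
\]
The shape then obeys Huygens' principle. This is false for KPP reactions when $D>2d$ \cite{BRR3,HL}.

Like $c_0$, the speed $c_*$ has no closed formula in general. The threshold $2d$ was found in \cite{BRR1} by an algebraic computation on the linearized system. Our second result shows that it persists when this system says nothing about the speed.

\begin{theorem}\label{threshold}
Let $d,\mu,\nu$ be fixed.
\begin{enumerate}
\item[(i)] If $D\le2d$, then $c_*=c_0$ and $W=\overline B_{c_0}$, for every $f$.
\item[(ii)] If $f$ is pulled, then $c_*>c_0$ for every $D>2d$.
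\item[(iii)] If $f$ is not pulled, there is $D_1>2d$ such that $c_*=c_0$ and $W=\overline B_{c_0}$ for all $D\le D_1$.
\item[(iv)] For every $D>2d$, there are ignition reactions and bistable reactions for which $c_*>c_0$.
\end{enumerate}
\end{theorem}

The law $c_*\asymp\sqrt D$, on the other hand, can be destroyed by a strong Allee effect.

\begin{theorem}\label{large}
\begin{enumerate}
\item[(i)] If $f\ge0$, there is $C=C(f,d,\mu,\nu)$ such that $C^{-1}\sqrt D\le c_*\le C\sqrt D$ for all $D\ge d$.
\item[(ii)] If $\nu^2(1-m)^2\le-2dF(m)$ for some $m\in(0,1)$, then $c_*\le2\sqrt{dL}$ for all $D$ and $\mu$. This applies to every bistable reaction when $\nu$ is small.
\end{enumerate}
\end{theorem}

We do not address the monotonicity of $c_*$ in $D$, nor the existence of a wave with speed $c_*$.

Our starting point is the construction of \cite{Du}, in which a boundary layer along the road is added to a small multiple of a radial exponential. Without the KPP hypothesis, such a function is a supersolution only where it is small. We therefore use it as a \emph{weight}. If the ratio of $w$ to this weight is unbounded, its record values are reached at points where $v$ is not small. Translating to these points gives a solution in the plane or in $\HH$ that is both steep and fast, and we exclude it by Liouville-type results. Passing to the limit at contact points is an idea of Rossi \cite{R}. Other borrowed tools are credited where they are used.

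Section \ref{prelim} collects preliminary results. We prove Theorem \ref{main}(ii) in Section \ref{lower}, the Liouville-type results in Section \ref{liouville}, and Theorem \ref{main}(i) in Section \ref{upper}. Theorems \ref{threshold} and \ref{large} are proved in Section \ref{secD}.

\section{Preliminary results}\label{prelim}

\subsection{Comparison and compactness}

A \emph{pair} is a couple of continuous functions, on $\partial\Omega$ and on $\overline\Omega$, with values in $[0,1]$. Inequalities between couples are componentwise. We use the following facts from \cite{BRR1} and \cite[Section 2]{Du}, whose proofs only need $f$ to be Lipschitz. Each pair is the initial datum of a unique solution with values in $[0,1]$. A subsolution bounded from above and a supersolution bounded from below remain ordered. Two distinct ordered data give solutions that are strictly ordered for $t>0$. Comparison also holds for generalized subsolutions and supersolutions, obtained by taking locally the maximum with another subsolution, or the minimum with another supersolution.

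By parabolic estimates, solutions are bounded in a H\"older space $C^{2,\alpha_0}$ for $t\ge1$. If $t_n\to\infty$, a subsequence of $w(t_n+\cdot,X_n+\cdot)$ therefore converges locally uniformly to an entire solution. The limit solves \eqref{free} if $\dist(X_n,\partial\Omega)\to\infty$. It solves \eqref{syst} in a half-plane if this distance is bounded and $|X_n|\to\infty$. By uniqueness, solutions depend continuously on the datum for locally uniform convergence, also when translates of $\Omega$ converge to a half-plane.

For $N>0$ and $K=K(N)$ large, the functions $e^{Kt\pm Nx-N(y-\rho(x))}$, together with their traces, are supersolutions, since their normal derivatives are positive. Hence a solution with compactly supported datum satisfies
\begin{equation}\label{decay}
w(t,x,y)\le C_Ne^{K(N)t-N|x|-N(y-\rho(x))}\qquad\text{for every }N>0.
\end{equation}

When we work near one branch of the road, we use the orthonormal frame in which $e_1$ directs the corresponding edge of $\cK$ and $e_2$ is its inner normal.

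\subsection{The equation without road}

The following facts are classical, see \cite{AW,FM} and also \cite{HR}.
\begin{enumerate}
\item[(F1)] There is a smallest $c_0>0$ for which $d\varphi''+c_0\varphi'+f(\varphi)=0$ has a solution with $\varphi(-\infty)=1$, $\varphi(+\infty)=0$ and $\varphi'<0$. Moreover $\varphi'(\pm\infty)=0$ and $4dr\le c_0^2\le4d\sup f(v)/v$.
\item[(F2)] There is a continuous, radial, compactly supported function $b$, with $0\le b<1$, such that the solution of \eqref{free} with datum $b$ satisfies $\min_{|X|\le ct}v\to1$ for all $0\le c<c_0$.
\item[(F3)] If $r>0$, every nonzero solution of \eqref{free} with values in $[0,1]$ tends to $1$ locally uniformly.
\end{enumerate}
We set $m_0=\max b$. Necessarily $m_0>\sigma$. Approximating the plane by large discs gives two consequences.
\begin{enumerate}
\item[(F2$'$)] For $0<c<c_0$ there are $T(c)$ and $R(c)$ such that the solution of the Dirichlet problem in $B_{R(c)}$ with datum $b$ lies, at time $T(c)$, above $b(\cdot-Y)$ for all $|Y|\le cT(c)$.
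\item[(F3$'$)] If $r>0$ and $R$ is large, every nonzero nonnegative solution of the Dirichlet problem in $B_R$ lies above $b$ at some time.
\end{enumerate}
For (F3$'$), note that the solution first grows above a fixed multiple of the principal eigenfunction of a fixed disc, to which (F3) applies. We set $T_0=T(c_0/2)$ and $R_0=R(c_0/2)$.

\subsection{The linearized system}

The \emph{linear system} is \eqref{syst} with $f(v)$ replaced by $rv$.

As a function of $\beta^2$, the right-hand side of \eqref{beta} is increasing and concave, with infinite slope at $0$. Hence $\beta(\alpha)^2$ is a convex, nondecreasing, $C^1$ function of $\alpha^2$ that vanishes at $0$. It follows that $H$ is even, convex and $C^1$, and that
\begin{equation}\label{Hprop}
\alpha H'(\alpha)\ge2d\big(\alpha^2+\beta(\alpha)^2\big),\qquad
D\alpha^2-\frac{\mu d\beta(\alpha)}{\nu+d\beta(\alpha)}\le H(\alpha)\le\max\{r+d\alpha^2,D\alpha^2\}.
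\end{equation}
Let $L_r(c)=\sup_\alpha(\alpha c-H(\alpha))$ and $L_f(c)=c^2/(4d)-r$. The next lemma says that a boundary point of $W_\lin$ is reached by losing mass along the road and recovering it in the field. These are the optimal paths of \cite{HL}.

\begin{lemma}\label{convex}
The support function of $W_\lin$ is $h_\lin(e)=\inf_{\lambda>0}\cH(\lambda e)/\lambda$. Moreover, let $r>0$, let $e=e(\vt)$ with $\vt\in[0,\pi/2]$, and let $\xi\in W_\lin$ satisfy $\xi\cdot e=h_\lin(e)$. Then
\begin{equation}\label{split}
\xi=t_rc_re_1+t_fc_fe,\qquad t_rL_r(c_r)=-t_fL_f(c_f)\ge0,
\end{equation}
where $t_r,t_f\ge0$, $t_r+t_f=1$, $c_f>0$, and $c_r>0$ if $t_r>0$.
\end{lemma}

\begin{proof}
Clearly $\xi\cdot e\le h_\lin(e)$ on $W_\lin$. If $r=0$, then $h_\lin=0$ by \eqref{Hprop}, and $W_\lin=\{0\}$.

If $r>0$, the infimum is attained at some $\lambda$. Put $p=\lambda e$. The number $h_\lin(e)$ is a subgradient of $\lambda\mapsto\cH(\lambda e)$ at this point, so some $\xi\in\partial\cH(p)$ satisfies $\xi\cdot p=\cH(p)$. Such a $\xi$ belongs to $W_\lin$, which proves the first claim.

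Conversely, if $\xi\in W_\lin$ and $\xi\cdot p=\cH(p)$, then $\xi\in\partial\cH(p)$. Thus $\xi$ has the form \eqref{split} with $c_r=H'(p_1)$ and $c_f=2d\lambda$. Here $t_r>0$ only if $H(p_1)=\cH(p)$, which forces $p_1>0$, and $t_f>0$ only if $r+d\lambda^2=\cH(p)$. The equality $\xi\cdot p=\cH(p)$ reads $t_rL_r(c_r)+t_fL_f(c_f)=0$. If both weights are positive, then $p_2=\beta(p_1)$, and \eqref{Hprop} gives
\[
L_r(c_r)-L_f(c_f)=p_1H'(p_1)-2d\lambda^2\ge0.
\]
This yields the sign in \eqref{split}.
\end{proof}

Since $\cH(\lambda e)\le H(\lambda)$, we have $h_\lin(e)\le h_\lin(e_1)=c_\lin$. Also $h_\lin(e_2)=2\sqrt{dr}$. The set $W$ is symmetric with respect to both axes, and its support function $h$ satisfies
\begin{equation}\label{support}
h(e)=\max\{c_0,\,h_\lin(e),\,c_*|e\cdot e_1|\},\qquad c_0=h(e_2)\le h(e)\le h(e_1)=c_*.
\end{equation}

\begin{lemma}\label{flat}
Let $e=e(\vt)$ with $\vt\in[0,\pi/2]$, let $\lambda>0$ and let $\omega>\cH(\lambda e)$. There are $\beta>\lambda\sin\vt$ and $\gamma,\eta,\delta_0>0$ such that
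\[
Z_u=e^{-\lambda x\cos\vt},\qquad Z_v=e^{-\lambda X\cdot e}\big(\eta+\gamma e^{-(\beta-\lambda\sin\vt)y}\big)
\]
satisfy, in the field $\HH$,
\begin{equation}\label{strict}
\left\{
\begin{array}{l}
\omega Z_u-D\partial_{ss}Z_u-\mu(Z_v-Z_u)\ge\delta_0Z_u,\\
\omega Z_v-d\Delta Z_v\ge(r+\delta_0)Z_v,\\
d\partial_nZ_v-\nu(Z_u-Z_v)\ge\delta_0Z_u.
\end{array}\right.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\lambda\cos\vt$ and $\omega'\in(\cH(\lambda e),\omega)$. Define $\beta>0$ by $r+d(\alpha^2+\beta^2)=\omega'$, and put $\gamma=\nu/(\nu+d\beta)$. Then $\beta>\max\{\lambda\sin\vt,\beta(\alpha)\}$, so \eqref{Hprop} gives $\omega'>D\alpha^2-\mu(1-\gamma)$. The three left-hand sides in \eqref{strict} are at least $(\omega-\omega'-\mu\eta)Z_u$, $(r+\omega-\omega')Z_v$ and $\nu\eta Z_u$. It suffices to take $\eta$ small.
\end{proof}

\begin{lemma}\label{GE}
Let $(u,v)$ solve the linear system in $\HH$ with datum $(a_0,0)$, where $a_0\not\equiv0$ is continuous, supported in $[-1,1]$, and $0\le a_0\le1$. For all $c,\delta>0$ there are $T\ge1$ and $\ell$ such that $|\ell-cT|\le\delta T$ and
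\[
u(T,x)>e^{-(L_r(c)+\delta)T}\quad\text{for }|x-\ell|\le1.
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in\R$. The couple $(\hat u,\hat v)=\int e^{\alpha x}(u,v)\,dx$ is positive for $t>0$ and solves
\[
\hat u'=D\alpha^2\hat u+\mu(\hat v|_{y=0}-\hat u),\quad
\partial_t\hat v=d\partial_{yy}\hat v+(r+d\alpha^2)\hat v,\quad
-d\partial_y\hat v|_{y=0}=\nu(\hat u-\hat v|_{y=0}).
\]
Let $\beta=\beta(\alpha)$ and $\gamma=\nu/(\nu+d\beta)$. Then $e^{H(\alpha)t}(1,\gamma e^{-\beta y})$ is a supersolution. For small $\eps>0$, we get a compactly supported subsolution by multiplying $e^{(H(\alpha)-\eps)t}$ by $(1,(\gamma e^{-\beta y}-\eps/\mu)_+)$ if $\beta>0$. If $\beta=0$, we use instead $(0,\sin(\sqrt{\eps/d}\,(y-1)))$, restricted to one positive arch in $y\ge1$. Therefore $t^{-1}\ln\hat u(t)\to H(\alpha)$ for every $\alpha$.

The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} states that if the limit of the scaled logarithmic moment generating functions is finite and differentiable on $\R$, then the large deviation principle holds with its Legendre transform as rate. We apply it to the law of $x/t$ under the normalized measure $u(t,x)\,dx$, and obtain
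\[
\int_{|x-ct|<\delta t/2}u(t,x)\,dx\ge e^{-L_r(c)t-o(t)}.
\]
The same bound holds on some unit interval, whose centre $\ell$ satisfies $|\ell-ct|\le\delta t/2$. Since $\partial_tu-D\partial_{xx}u+\mu u\ge0$, it holds pointwise on $[\ell-1,\ell+1]$ at time $T=t+1$. We take $t$ large.
\end{proof}

\section{Invasion and lower bound on the shape}\label{lower}

\subsection{Invasion}

Let $\Omega_0=\{X\in\Omega:\dist(X,\partial\Omega)\ge R_0\}$. We say that $X\in\Omega_0$ is \emph{occupied} at time $t$ if $v(t,\cdot)\ge b(\cdot-X)$. The assumption of Theorem \ref{main}(ii) provides an occupied point, and this is all we shall use. If $r>0$, that assumption holds for every nonzero solution, by (F3$'$) with $b$ replaced by a larger function.

The set $\Omega_0$ is stable under addition of the cone $\{y\ge\|\rho'\|_\infty|x|\}$. Hence two of its points $X,X'$ are joined in $\Omega_0$ by a path of length at most $C|X-X'|$. By (F2$'$), there is $C_0$ such that
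\begin{equation}\label{move}
\begin{array}{c}
\text{if $X$ is occupied at time $t$, then $X'\in\Omega_0$ is occupied at time $t+kT_0$}\\
\text{for every integer $k\ge C_0|X-X'|/T_0$.}
\end{array}
\end{equation}

\begin{lemma}\label{inv}
Let $X_n$ be occupied at time $t_n$, let $X_n'\in\overline\Omega$, and assume that $t_n'-t_n-C_0|X_n'-X_n|\to+\infty$. If $|X_n'|\to\infty$, or $f\ge0$, or $\Omega=\HH$, then $w(t_n',X_n')\to1$.
\end{lemma}

\begin{proof}
Let $w_\infty$ be a limit of $w(t_n'+\cdot,X_n'+\cdot)$. By \eqref{move}, all points at distance more than $R_0$ from the boundary are occupied at all times of some progression $t_*+T_0\mathbb Z$. We show that an entire solution with this property equals $1$. In the plane, this follows from (F2).

In $\HH$, the previous case shows that $v_\infty\to1$ as $y\to\infty$, uniformly in $(t,x)$. The solution with datum $\inf_{t,x}w_\infty$ is nonincreasing in time. It converges to a steady state that is independent of $x$ and lies below $w_\infty$. Such a steady state has the form $(q(0),q(y))$, with
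\begin{equation}\label{steady}
dq''+f(q)=0\ \text{ on }(0,\infty),\qquad q'(0)=0 .
\end{equation}
By \eqref{move}, $q\ge m_0>\sigma$ for large $y$. There $q$ is concave and bounded, so $q(+\infty)=1$. The first integral of \eqref{steady} gives $F(q(0))=F(1)$. Since $F<F(1)$ on $[0,1)$, we get $q\equiv1$.

In a translate of $\Omega$, the two previous cases show that $w_\infty\to1$ as $|X|\to\infty$, uniformly in $t$. If the infimum $m$ of both components were less than $1$, it would be attained by a limit of time translates of $w_\infty$. When $f\ge0$, the constant $(m,m)$ is a subsolution, and this contradicts strict comparison.
\end{proof}

\subsection{Subsolutions and the speed along the road}

Let $\mathcal T_t$ be the semiflow of \eqref{syst} in $\HH$. Put $\tau_zA=A(\cdot-ze_1)$ and $Q_t^c=\tau_{-ct}\mathcal T_t$. Let $\hat b=(0,b(\cdot-2R_0e_2))$.

\begin{definition}\label{defc}
Let $\cC$ be the set of $c>0$ for which some compactly supported pair $A$ on $\HH$ satisfies $\hat b\le A<1$ and $A<Q_1^cA$. We set $c_*=\sup\big(\cC\cup\{c_0,c_\lin\}\big)$.
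\end{definition}

The function $e^{Kt-\lambda x}$ with $K=L+\max\{d,D\}\lambda^2$ gives a supersolution in $\HH$, which bounds the elements of $\cC$. Together with (F1) and \eqref{Hprop}, this gives
\begin{equation}\label{rough}
c_*\le2\sqrt{L\max\{d,D\}}.
\end{equation}

The following alternative adapts the recursion of Weinberger \cite{We}.

\begin{lemma}\label{dich}
If $c>0$ and $c\notin\cC$, there is a pair $P_0\not\equiv1$ such that $\hat b\le P_0$ and $Q_1^cP_0\le P_0$.
\end{lemma}

\begin{proof}
For $\eps\ge0$, let $A_0^\eps=\hat b$ and $A_{n+1}^\eps=\max\{\hat b,\,Q_1^cA_n^\eps-\eps\}$. This sequence is nondecreasing and equicontinuous. The limit $P_0$ of $A_n^0$ satisfies both inequalities.

Assume that $P_0\equiv1$. Then $Q_1^cA_n^0>\hat b$ on the support of $\hat b$ for some $n$. By continuity, $Q_1^cA_n^\eps-\eps\ge\hat b$ on this set for some $\eps>0$. Hence
\[
A_n^\eps\le A_{n+1}^\eps=(Q_1^cA_n^\eps-\eps)_+<Q_1^cA_n^\eps .
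\]
The pair $A_n^\eps$ is less than $1$, and it is compactly supported by \eqref{decay}. Thus $c\in\cC$, a contradiction.
\end{proof}

\subsection{Lower bound in all directions}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\cR$ be the set of $(t,Y)\in[0,\infty)\times\cK$ with the following property: for every $\eps>0$ and all large $\Lambda$, some point within distance $\eps\Lambda$ of $\Lambda Y$ is occupied at some time not exceeding $(t+\eps)\Lambda$. This set is closed, is invariant under dilations, and contains $(0,0)$. By Lemma \ref{inv}, it suffices to prove that
\begin{equation}\label{goal}
(1,Y)\in\cR\quad\text{whenever }Y\in\cK\text{ and }|Y|=c_W(\psi(Y)).
\end{equation}
We work in the frame of one branch, on which the arclength $s$ tends to $+\infty$.

\emph{First step: motion in the field.} We claim that if $(t,Y)\in\cR$ and the segment $(Y,Y']$ lies in the interior of $\cK$, then $(t+|Y'-Y|/c_0,Y')\in\cR$. By \eqref{move}, we can reach $\Lambda(Y+\eps(Y'-Y))$ in an additional time $O(\eps\Lambda)$. The rest of the dilated segment is at a distance of order $\Lambda$ from $\partial\Omega$. By (F2$'$), it can be covered at any speed $c<c_0$.

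\emph{Second step: motion along the road.} We claim that $(1,ce_1)\in\cR$ for $c\in\cC$. Let $A$ be as in Definition \ref{defc}. Since the curvature tends to $0$, the arclength $s$ and the distance $y'$ to the road are coordinates in any strip of fixed width, for $s$ large. Let $A^\zeta=A(s-\zeta,y')$.

As $\zeta\to\infty$, the solution in $\Omega$ with datum $A^\zeta$, recentred at the road point $s=\zeta$, converges to $\mathcal T_tA$. The inequality $\mathcal T_1A>\tau_cA$ is strict and $A\ge\hat b$ is compactly supported. So, for large $\zeta$, this solution lies above $A^{\zeta+c}$ at time $1$, and it has an occupied point at bounded distance from that road point. By Lemma \ref{inv}, $w\ge A^{\eps\Lambda}$ at a time $O(\eps\Lambda)$. The claim follows by iteration.

\emph{Third step: motion at small density.} Let $r>0$, and let $e=e(\vt)$ and $\xi$ be as in Lemma \ref{convex}, with $\vt>0$. Assume that $(t,ze_1)\in\cR$ with $z\ge0$, that $t'>0$, and that $Y'=ze_1+t'\xi$ makes an angle at most $\theta_0$ with $e_1$. We claim that $(t+t',Y')\in\cR$. By dilation we may take $t'=1$.

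Fix $\eps>0$, and then $\delta>0$ small compared with $\eps$, with $r$, and with $c_r$ if $t_r>0$. Choose $\delta_1>0$ such that $f(v)\ge(r-\delta)v$ on $[0,\delta_1]$. Choose $R\ge R_0$ so large that (F3$'$) holds and that the principal Dirichlet eigenvalue of $-d\Delta$ in $B_R$ is at most $\delta$. Call $\phi_R$ the eigenfunction.

By Lemma \ref{inv}, $u\ge\frac12a_0(s-(z+\eps)\Lambda)$ at a time $(t+O(\eps))\Lambda$. The product of $e^{-\delta\tilde t}$ and a nonnegative solution of the linear system, where $\tilde t$ is the elapsed time, is a subsolution of \eqref{syst} while it stays below $\delta_1$. If $t_r>0$, take $T,\ell$ from Lemma \ref{GE} with $c=c_r$. By convergence to the half-plane, for all small $m$ and all large $\zeta$,
\[
u(t_0,\cdot)\ge m\,a_0(\cdot-\zeta)\quad\Longrightarrow\quad
u(t_0+T,\cdot)\ge m\,e^{-(L_r(c_r)+2\delta)T}a_0(\cdot-\zeta-\ell).
\]
Since $L_r(c_r)\ge0$, we can iterate this $\lfloor t_r\Lambda/T\rfloor$ times. If $t_r=0$, we skip this stage. One unit of time later, the same comparison gives
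\[
v\ge C^{-1}m_\Lambda\ \text{ on }B_R(X_1),\qquad m_\Lambda=e^{-(L_r(c_r)+2\delta)t_r\Lambda}.
\]
Here $C$ is independent of $\Lambda$, the point $X_1$ is at distance $2R$ from the road, and $X_1/\Lambda=(z+\eps+t_rc_r+O(\delta))e_1+o(1)$.

We now move this disc with velocity $c_fe$ during a time $t_f\Lambda$. It avoids the nearby branch, whose slope is $o(1)$ while $e\cdot e_2>0$. It avoids the rest of the road because, up to $o(\Lambda)$, it stays in the sector of angles $[0,\min\{\theta_0,\pi/2\}]$ from $e_1$ and outside $B_{\eps\Lambda/2}$. Restart $\tilde t$ from $0$, let $X'=X-X_1-c_f\tilde te$, and consider
\[
m_1m_\Lambda\,e^{-(L_f(c_f)+2\delta)\tilde t}\,e^{-c_fX'\cdot e/(2d)}\phi_R(X'),\qquad 0\le\tilde t\le t_f\Lambda .
\]
By \eqref{split}, this function stays below $\delta_1$ if $m_1$ is small, independently of $\Lambda$. It is then a subsolution. Its final amplitude is of order $e^{-2\delta\Lambda}$.

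Finally, we keep the disc at rest. Small multiples of $e^{(r-2\delta)\tilde t}\phi_R$ are subsolutions, so after a time $O(\delta\Lambda)$ the amplitude is independent of $\Lambda$. By (F3$'$), the centre is occupied after a further bounded time. As $\eps$ is arbitrary, the claim follows.

\emph{Last step: conclusion.} If $\psi(Y)\ge\pi/2$, the first step gives \eqref{goal}. Since $\cR$ is closed, it remains to treat $0<\psi(Y)<\pi/2$. In the frame of the nearest branch, $Y\in\partial W$. By symmetry, $W$ has at $Y$ an outer normal $e=e(\vt)$ with $\vt\in[0,\pi/2]$. By \eqref{W}, $Y$ is a convex combination
\[
Y=t_1c_*e_1+t_2\xi+t_3c_0e,\qquad \xi\in W_\lin,\quad\xi\cdot e=h_\lin(e).
\]
If $r=0$, then $t_2=0$. If $c_*\in\{c_0,c_\lin\}$, then $c_*e_1\in\overline B_{c_0}\cup W_\lin$ and we may take $t_1=0$. Otherwise $c_*=\sup\cC$. By \eqref{split}, $\psi(Y)>0$ forces $\vt>0$. The path described by this decomposition follows the edge and then goes straight to $Y$ in the direction $e$. Its angle with $e_1$ is thus at most $\psi(Y)\le\theta_0$. Applying the second, third and first steps, in this order, gives \eqref{goal}.
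\end{proof}

\section{Liouville-type results for steep solutions}\label{liouville}

\subsection{In the plane}

\begin{prop}\label{Lplane}
Let $p\ne0$ and $\omega>\max\{r+d|p|^2,\,c_0|p|\}$. If $v$ solves \eqref{free} for $t\le0$ and $0\le v\le\min\{1,Ce^{\omega t-p\cdot X}\}$, then $v\equiv0$.
\end{prop}

\begin{proof}
Write $p=\lambda e$ with $|e|=1$, and $c=\omega/\lambda$. Choose $c'\in(c_0,c)$ such that $\lambda c'-d\lambda^2>r$. In the spirit of \cite{FM}, let
\[
\overline v=\min\{1,\ \varphi(\zeta)+\eps e^{-\lambda\zeta}\},\qquad\zeta=X\cdot e-c't-z.
\]
Where $\overline v<1$, we have
\[
\partial_t\overline v-d\Delta\overline v-f(\overline v)=(c'-c_0)|\varphi'|+(\lambda c'-d\lambda^2)\eps e^{-\lambda\zeta}-\big(f(\overline v)-f(\varphi)\big).
\]
Since $f'(0)\le r$ and $f'(1)\le0$, this is nonnegative for $|\zeta|\ge N$, with $N$ independent of $\eps\le1$. It is nonnegative for $|\zeta|\le N$ if $\eps$ is small.

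Given $t_0<0$, we have $v\le\overline v$ at time $t_0$ for $z=(c-c')t_0+\lambda^{-1}\ln(C/\eps)$. Comparing and letting $t_0\to-\infty$ gives $v\equiv0$.
\end{proof}

\subsection{In the half-plane}

In $\HH$ we have no travelling wave at our disposal, and Lemma \ref{dich} will provide a substitute. We call \emph{$c$-subfront} a pair $S$ on $\HH$ that is nonincreasing in $x$ and satisfies $Q_t^cS\ge S$ for all $t\ge0$. A \emph{$c$-superfront} is defined with the reverse inequality. A $c$-superfront is also a $c'$-superfront for $c'\ge c$.

If $S$ is a $c$-subfront, then $Q_t^cS$ is nondecreasing in $t$. Hence $(U,V)=Q_1^cS$ is a $c$-subfront of class $C^2$, and
\begin{equation}\label{subfront}
\left\{
\begin{array}{ll}
DU''+cU'+\mu(V-U)\ge0&\text{on }y=0,\\
d\Delta V+c\,\partial_xV+f(V)\ge0&\text{in }\HH,\\
-d\partial_yV=\nu(U-V)&\text{on }y=0.
\end{array}\right.
\end{equation}
We call it the \emph{regularization} of $S$. The same applies to superfronts, with reverse inequalities.

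If $Q_1^cA\ge A$ and $Q_1^cP_0\le P_0$, then
\begin{equation}\label{envelope}
\sup_{1\le t<2,\ z\ge0}\tau_{-z}Q_t^cA\qquad\text{and}\qquad\inf_{1\le t<2,\ z\ge0}\tau_zQ_t^cP_0
\end{equation}
are a $c$-subfront and a $c$-superfront. Indeed, given $t''\ge0$ and $t'\in[1,2)$, there is $t\in[1,2)$ such that $t+t''-t'$ is a nonnegative integer.

\begin{prop}\label{Lhalf}
Let $e=e(\vt)$, with $\vt\in(0,\pi/2)$ and $c_*\cos\vt<h(e)$. Let $c>h(e)$ and $\lambda>0$ satisfy $\lambda c>\cH(\lambda e)$. If $w$ solves \eqref{syst} in $\HH$ for $t\le0$ and $0\le w\le\min\{1,Ce^{-\lambda(X\cdot e-ct)}\}$, then $v\le\sigma$.
\end{prop}

\begin{proof}
Let $\tilde c=c/\cos\vt$, and fix $c_1$ with $c_*<c_1<h(e)/\cos\vt<\tilde c$. Assume that $\sup v>\sigma$.

\emph{First step: a steep subfront.} The pair $\sup_{t\le0,\,z\ge0}\tau_{-z-\tilde ct}\,w(t)$ is a $\tilde c$-subfront bounded by $Ce^{-\lambda X\cdot e}$. Let $S=(U_S,V_S)$ be its regularization. With $Z$ given by Lemma \ref{flat}, $e^{Kt}Z$ is a supersolution of \eqref{syst} for large $K$. Hence
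\begin{equation}\label{steep}
S\le C'e^{-\lambda X\cdot e},\qquad\sup V_S>\sigma .
\end{equation}

\emph{Second step: a superfront with a wide wake.} Let $P_0$ be given by Lemma \ref{dich} for the speed $c_1$. Let $P=(U_P,V_P)$ be the regularization of the $c_1$-superfront in \eqref{envelope}. Then $P\le P_0$, so $P\not\equiv1$, and $P$ is a $\tilde c$-superfront. We claim that, for every $R$,
\begin{equation}\label{wake}
P(X)\to1\quad\text{as }|X|\to\infty\text{ with }X\cdot e\le R.
\end{equation}
This property is preserved by regularization. It is therefore enough to show that $Q_{t_k}^{c_1}P_0(X_k)\to1$ whenever $t_k\in[1,2)$, $|X_k|\to\infty$ and $X_k/|X_k|\to\xi$, with $\xi_2\ge0$ and $\xi\cdot e\le0$.

Since $c_1\cos\vt<h(e)$, there is $Y$ in the interior of $W$ with $(Y-c_1e_1)\cdot e>0$. We have $Y_1<c_1$, hence $Y_2>0$. Write $\xi=a_1(Y-c_1e_1)-a_2c_1e_1$. The conditions on $\xi$ give $a_1,a_2\ge0$. For $\ell=1/(a_1+a_2)$, the point $c_1e_1+\ell\xi$ lies on the segment $[0,Y]$, hence in the interior of $W$. With $t_k'=t_k+\lfloor|X_k|/\ell\rfloor$, we have
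\[
Q_{t_k}^{c_1}P_0(X_k)\ge Q_{t_k'}^{c_1}P_0(X_k)\ge\mathcal T_{t_k'}\hat b\,(X_k+c_1t_k'e_1).
\]
The right-hand side tends to $1$, by the result of Section \ref{lower} in $\HH$. This proves \eqref{wake}.

\emph{Third step: sliding.} Using the method of \cite{BN}, we show that $\tau_zS\le P$ for all $z$. Choose $\lambda'\in(0,\lambda)$ with $\lambda'c>\cH(\lambda'e)$. Let $Z$ and $\delta_0$ be given by Lemma \ref{flat} for $\lambda'$ and $\omega=\lambda'c$. Note that $\omega Z=-\tilde c\,\partial_xZ$. Choose $\delta>0$ such that $f'<r+\delta_0$ on $[0,\delta]\cup[1-\delta,1]$, and let
\[
K_z=\{X\in\overline\HH:\ \tau_zV_S(X)\ge\delta,\ V_P(X)\le1-\delta\}.
\]
By \eqref{steep} and \eqref{wake}, these sets are compact, nondecreasing in $z$, and empty for $z$ negative enough.

We claim that $\tau_zV_S\le V_P$ on $K_z$ implies $\tau_zS\le P$. Otherwise, let $M>0$ be the least number such that $\tau_zS-P\le MZ$. The ratio $(\tau_zS-P)_+/Z$ tends to $0$ at infinity: use $\lambda'<\lambda$ where $X\cdot e$ is large, and \eqref{wake} elsewhere. So one component of $MZ-(\tau_zS-P)$ vanishes at some point.

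The first and third inequalities of \eqref{strict}, with \eqref{subfront} and its analogue for $P$, exclude a contact on the road for either component. At an interior contact point, the second inequality gives
\[
f(\tau_zV_S)-f(V_P)\ge(r+\delta_0)(\tau_zV_S-V_P)>0.
\]
This point is not in $K_z$, so the two values lie both in $[0,\delta]$ or both in $[1-\delta,1]$. This contradicts the choice of $\delta$ and proves the claim.

Thus $z^*=\sup\{z:\tau_zS\le P\}>-\infty$. Assume that $z^*$ is finite. By \eqref{steep} and \eqref{wake}, $\tau_{z^*}S\ne P$. Hence
\[
\tau_{z^*}S\le Q_1^{\tilde c}\tau_{z^*}S<Q_1^{\tilde c}P\le P.
\]
On the compact set $K_{z^*+1}$, the inequality persists for $z$ slightly larger than $z^*$. The claim then contradicts the definition of $z^*$.

\emph{Last step: the state behind the subfront.} The pair $S^-=\lim_{z\to\infty}\tau_zS$ is independent of $x$ and satisfies $S^-\le\mathcal T_tS^-=Q_t^{\tilde c}S^-\le P$. So $\mathcal T_tS^-$ increases to a steady state $\mathbf q=(q(0),q)$, where $q$ solves \eqref{steady}, $q\not\equiv1$ and $\sup q>\sigma$. By Hypothesis \ref{hf}, $q$ is not constant. Therefore $0<q<1$ and $q''(0)\ne0$. We show that $\mathbf q$ is unstable, and deduce that it cannot invade $0$. A similar mechanism is used in \cite{FZ}.

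For $\eta\ge0$, let $J_\eta$ solve
\[
-dJ''=(f'(q)-\eta)J,\qquad J(0)=1,\quad dJ'(0)=\eta .
\]
Let $(0,y_1)$ be the maximal interval on which $q'\ne0$. The Wronskian of $J_0$ and $q'$ is constant, so $(J_0/|q'|)'=-|q''(0)|/q'^2$ on this interval. As $q'$ is bounded and Lipschitz, $1/q'^2$ is not integrable near $y_1$, whether $y_1$ is finite or not. Hence $J_0$ changes sign. So does $J_\eta$ for a small $\eta\in(0,\nu)$, and we call $y_2$ its first zero.

Take $k>0$ with $dk^2\le\eta/2$ and $Dk^2\le\mu\eta/\nu$. Define
\[
\Phi=\cos(kx)\,\big(1-\eta/\nu,\ J_\eta(y)\big)\quad\text{for }|x|\le\frac{\pi}{2k},\ 0\le y\le y_2,
\]
and $\Phi=0$ elsewhere. In this rectangle,
\[
-D\Phi_u''\le\mu(\Phi_v-\Phi_u),\qquad-d\Delta\Phi_v\le(f'(q)-\eta/2)\Phi_v,\qquad-d\partial_y\Phi_v=\nu(\Phi_u-\Phi_v),
\]
the first and last relations holding on $y=0$. Hence $\mathbf q-\eps\Phi$ is a positive, stationary, generalized supersolution for small $\eps>0$.

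We have $\tau_zS\le\mathbf q$ for all $z$. By \eqref{steep}, $\tau_zS\le\mathbf q-\eps\Phi$ for some $z$. Then $\tau_{z+\tilde ct}S\le\mathcal T_t\tau_zS\le\mathbf q-\eps\Phi$ for all $t\ge0$, so that $S^-\le\mathbf q-\eps\Phi$. Applying $\mathcal T_t$ and letting $t\to\infty$ gives $\mathbf q\le\mathbf q-\eps\Phi$, which is absurd.
\end{proof}

\section{Almost radial weights and upper bound on the shape}\label{upper}

The outer normals to $W$ at $c_*e_1$ are the vectors $e(\vt)$ with $|\vt|\le\vt_*$, for some $\vt_*\in[0,\pi/2)$. Fix $\vt\in(\vt_*,\pi/2)$ and $e=e(\vt)$, so that $c_*\cos\vt<h(e)$. Fix also $c>h(e)$. By Lemma \ref{convex}, there is $\lambda>0$ such that $\omega:=\lambda c>\cH(\lambda e)$.

\subsection{Construction of the weight}

We follow \cite[Sections 4.3 and 5.1]{Du}, but we bend the level lines so that they meet the road with normal $e$. On $\cK$, let
\[
g_0(X)=|X|\cos\big((\vt-\psi(X))_+\big)=|X|\,\Gamma_0(\theta).
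\]
The same formula defines $\Gamma_0>0$ slightly beyond $[-\theta_0,\theta_0]$, and $\Gamma_0^2+\Gamma_0'^2=1$ almost everywhere. Convolution with a narrow even probability kernel preserves the inequality $\Gamma^2+\Gamma'^2\le1$. Near $\pm\theta_0$, it multiplies $\Gamma_0$ by a constant close to $1$. Dividing by this constant we obtain, for any small $\eps>0$, a smooth, positive, $1$-homogeneous function $g$ on $\cK\setminus\{0\}$ such that
\[
|g-g_0|\le\eps|X|,\qquad0<|\nabla g|\le1+\eps,
\]
and $g(X)=X\cdot e$ in a sector along each edge, in the frame of that edge. We take $\eps$ so small that
\begin{equation}\label{margin}
\omega>\max\{r+d\lambda^2(1+\eps)^2,\ c_0\lambda(1+\eps)\}.
\end{equation}

Let $y_\pm$ be the second coordinates in the frames of the two edges. Let $\chi_\pm\ge0$ be smooth functions of $\theta$, supported in these two sectors and equal to $1$ near the edges. With $\beta,\gamma,\eta$ from Lemma \ref{flat}, set
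\[
Z_u^\cK=e^{-\lambda g},\qquad Z_v^\cK=e^{-\lambda g}\Big(\eta+\gamma\sum_\pm\chi_\pm e^{-(\beta-\lambda\sin\vt)y_\pm}\Big).
\]
Near the edges, this is the couple of Lemma \ref{flat}. In the field, $\Delta e^{-\lambda g}=(\lambda^2|\nabla g|^2+O(1/|X|))e^{-\lambda g}$. The terms containing derivatives of $\chi_\pm$ are supported where $y_\pm\ge|X|/C$, so they are $o(e^{-\lambda g})$. By \eqref{margin}, $Z^\cK$ thus satisfies \eqref{strict} for large $|X|$, with some $\delta_0>0$. Moreover $|\nabla Z^\cK|+|D^2Z^\cK|\le CZ^\cK$ for $|X|\ge1$.

To pass to $\Omega$, let $\chi$ be a smooth function of $\theta$, equal to $1$ near $\pm\theta_0$ and to $0$ near the two vertical directions. Put
\[
\Theta(x,y)=\big(x,\ y-\chi(\theta)(\rho(x)-a|x|)\big).
\]
For large $|X|$, this map sends $\Omega$ into $\cK$ and $\partial\Omega$ into $\partial\cK$. By Hypothesis \ref{ho}, $\Theta(X)-X=o(|X|)$, $D\Theta\to I$ and $D^2\Theta\to0$ as $|X|\to\infty$. Therefore $Z=Z^\cK\circ\Theta$ satisfies \eqref{strict} in $\Omega$ for large $|X|$, with a smaller $\delta_0$. Both components are comparable to $e^{-\lambda g\circ\Theta}$. We extend $Z$ to the remaining bounded set as a positive continuous couple.

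\subsection{Contact points and conclusion}

\begin{prop}\label{weight}
If $w$ has a compactly supported datum, then $w\le Ce^{\omega t}Z$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $M(t)$ be the maximum of $w(t)/(e^{\omega t}Z)$ over both components. By \eqref{decay}, it is attained and it is continuous in $t$. Assume that it is unbounded. There are $t_n\to\infty$ such that $M(t_n)=\max_{[0,t_n]}M\to\infty$. Let $X_n$ be a point where $M(t_n)$ is attained. Since $w\le1$, we have $|X_n|\to\infty$.

The couple $M(t_n)e^{\omega t}Z-w$ is nonnegative for $t\le t_n$, and one of its components vanishes at $(t_n,X_n)$. The first and third inequalities of \eqref{strict} exclude $X_n\in\partial\Omega$ for large $n$. The second one gives $f(v)\ge(r+\delta_0)v>0$ at $(t_n,X_n)$. Hence $v(t_n,X_n)$ stays in a compact subset of $(\sigma,1)$.

We also have $M(t_n)e^{\omega t_n}Z_v(X_n)\le1$. So, for bounded $X$ and $-t_n\le t\le0$,
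\[
w(t_n+t,X_n+X)\le C\exp\big(\omega t-\lambda\,[\,g(\Theta(X_n+X))-g(\Theta(X_n))\,]\big),
\]
with $C$ independent of $X$. Along a subsequence, $\lambda\nabla g(\Theta(X_n))\to p$ with $0<|p|\le\lambda(1+\eps)$, and the translates converge to a solution $w_\infty$ such that
\[
w_\infty\le Ce^{\omega t-p\cdot X}\ \text{ for }t\le0,\qquad v_\infty(0,0)>\sigma .
\]
If the limit domain is the plane, this contradicts Proposition \ref{Lplane}, by \eqref{margin}. If it is a half-plane, then $p=\lambda e$ in the frame of the corresponding branch, and this contradicts Proposition \ref{Lhalf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Up to extraction, $X_n/|X_n|$ converges to a vector of $\cK$ with angle $\psi$ to the nearest edge, and $|X_n|\ge c't_n$ for some $c'>c_W(\psi)$. Let $\psi'=\min\{\psi,\pi/2\}$ and $Y=c_W(\psi)e(\psi')\in\partial W$.

The set $W$ has at $Y$ an outer normal $e(\vt)$ with $\vt\in[\vt_*,\pi/2]$. Indeed, if it has one with $0\le\vt<\vt_*$, then $Y=c_*e_1$, and $e(\vt_*)$ is also a normal. For this $\vt$,
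\[
h(e(\vt))=c_W(\psi)\cos(\vt-\psi')<c'\cos\big((\vt-\psi)_+\big).
\]
By continuity, we can choose $\vt\in(\vt_*,\pi/2)$ and $c$ with $h(e(\vt))<c<c'\cos((\vt-\psi)_+)$. If $\eps$ is small in the construction of $g$, then $ct_n-g(\Theta(X_n))\to-\infty$. Proposition \ref{weight} gives $w(t_n,X_n)\to0$.
\end{proof}

\section{Influence of the diffusion on the road}\label{secD}

\subsection{Case $D\le2d$. An energy inequality}

Let $c\ge c_0$ and $k=c/d$. For a function $V(x)$ with values in $[0,1]$, we set
\[
\|V\|^2=\int_\R V^2e^{kx}dx,\qquad E(V)=\int_\R\Big(\frac d2V'^2-F(V)\Big)e^{kx}dx,
\]
and we use the same norm for other functions of $x$. This weighted energy goes back to \cite{FM}, and its sign is related to $c_0$ in \cite{LMN}. We complete the square, as in \cite{AHR}. Define $\Pi$ on $[0,1]$ by $\varphi'=-\Pi(\varphi)$ and $\Pi(0)=\Pi(1)=0$, and let $G(v)=\int_0^v\Pi$. The equation for $\varphi$ gives $F=c_0G-\frac d2\Pi^2$. If $V'$ is bounded and $V,V'$ decay faster than any exponential at $+\infty$, an integration by parts yields
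\begin{equation}\label{square}
E(V)=\frac d2\|V'+\Pi(V)\|^2+(c-c_0)\int_\R G(V)e^{kx}dx\ \ge0 .
\end{equation}
When $D\ne d$, the natural weights $e^{cx/D}$ on the road and $e^{cx/d}$ in the field differ. We use the second one in both equations, and the resulting error term has the sign of $D-2d$.

\begin{lemma}\label{energy}
If $c\in\cC$ and $c\ge c_0$, there is a positive $c$-subfront $(U,V)$ that satisfies \eqref{subfront} and
\begin{equation}\label{ineq}
\int_0^\infty\Big(E(V(\cdot,y))+\frac d2\|\partial_yV(\cdot,y)\|^2\Big)dy+\frac\nu2\|U-V(\cdot,0)\|^2\le\frac{\nu}{2\mu}(D-2d)\|U'\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be as in Definition \ref{defc}, and let $(U,V)$ be the regularization of the subfront in \eqref{envelope}. By \eqref{decay} and parabolic estimates, this couple and its derivatives up to order two are $O(e^{-N(x_++y)})$ for every $N$. This justifies the integrations by parts below.

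Multiply the second inequality of \eqref{subfront} by $\partial_xV\,e^{kx}\le0$ and integrate over $\HH$. Using the boundary condition, we get
\[
k\int_0^\infty\Big(E(V)+\frac d2\|\partial_yV\|^2\Big)dy+\nu\int_{y=0}(U-V)\,\partial_xV\,e^{kx}dx\le0.
\]
Multiply the first inequality by $\frac\nu\mu U'e^{kx}\le0$ and integrate:
\[
\frac{k\nu}{2\mu}(2d-D)\|U'\|^2-\nu\int_{y=0}(U-V)\,U'e^{kx}dx\le0 .
\]
The two exchange terms add up to $\frac{k\nu}2\|U-V(\cdot,0)\|^2$. Summing and dividing by $k$ gives \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(i)]
Taking $\lambda=\sqrt{r/d}$ in \eqref{Hprop}, or $\lambda\to0$ if $r=0$, gives
\begin{equation}\label{clin}
c_\lin\le\max\{2,D/d\}\sqrt{dr}.
\end{equation}
Thus $c_\lin\le c_0$ when $D\le2d$. If some $c\in\cC$ were larger than $c_0$, the left-hand side of \eqref{ineq} would be positive by \eqref{square}, while the right-hand side is nonpositive. Hence $c_*=c_0$, and $W=\overline B_{c_0}$ by \eqref{support}.
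\end{proof}

\subsection{Case $D>2d$. Sharpness of the threshold}

\begin{proof}[Proof of Theorem \ref{threshold}(ii)]
Here $r>0$, so the infimum defining $c_\lin$ is attained. We have $H(\lambda)/\lambda\ge r/\lambda+d\lambda\ge2\sqrt{dr}$. The second inequality is strict unless $\lambda=\sqrt{r/d}$. At that value $\beta(\lambda)>0$ since $D>2d$, so the first one is strict. Therefore $c_*\ge c_\lin>c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(iii)]
By \eqref{clin}, $c_\lin<c_0$ for $D$ close to $2d$. If the statement fails, there are thus $D_n\downarrow2d$ and speeds $c_n>c_0$ in the corresponding sets $\cC$. By \eqref{rough}, we may assume that $c_n\to c\ge c_0$. Let $(U_n,V_n)$ be given by Lemma \ref{energy}. Norms and energies are taken with $k_n=c_n/d$. We translate in $x$ so that $\|U_n\|=1$.

\emph{First step: the energy vanishes.} Multiplying the first inequality of \eqref{subfront} by $U_ne^{k_nx}$ gives
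\[
D_n\|U_n'\|^2\le\frac{k_n}2(D_nk_n-c_n)+\mu\|U_n-V_n(\cdot,0)\|.
\]
Together with \eqref{ineq}, this shows that $\|U_n'\|$ is bounded. So the left-hand side of \eqref{ineq} tends to $0$. We can then choose $y_n\in[0,1]$ such that $\tilde V_n=V_n(\cdot,y_n)$ satisfies
\[
E(\tilde V_n)\to0,\qquad\|\tilde V_n-V_n(\cdot,0)\|\to0,\qquad\|\tilde V_n-U_n\|\to0 .
\]
By \eqref{square}, $\tilde V_n'+\Pi(\tilde V_n)\to0$ in $L^2_{loc}$. A subsequence of $\tilde V_n$ thus converges locally uniformly to a nonincreasing solution $\tilde V$ of $\tilde V'=-\Pi(\tilde V)$. By Fatou's lemma, $\tilde V(+\infty)=0$.

\emph{Second step: the limit is a front.} Since $f$ is not pulled, $c_0^2/(8d)>r/2$. There is thus $\delta>0$ such that $F(v)\le(c_0^2/(8d)-\delta)v^2$ on $[0,\delta]$. Hardy's inequality $\|V'\|\ge\frac{k_n}2\|V\|$ gives
\[
E(\tilde V_n)\ge\delta\|\tilde V_n\|^2-C\int_{\{\tilde V_n>\delta\}}e^{k_nx}dx .
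\]
As $\|\tilde V_n\|\to1$, the half-lines $\{\tilde V_n>\delta\}$ contain a fixed point for large $n$. Hence $\tilde V\not\equiv0$, and $\tilde V$ is a translate of $\varphi$.

\emph{Last step.} We pass to the limit in the first inequality of \eqref{subfront}, in the sense of distributions. This gives $2d\varphi''+c\varphi'\ge0$. But $2d\varphi'+c\varphi$ tends to $c>0$ at $-\infty$ and to $0$ at $+\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(iv)]
Let $f_0(v)=v(1-v)$. By (ii), we can choose $c$ with $2\sqrt d<c<c_*(f_0)$. Let $A<1$ be a nonzero compactly supported pair on $\HH$. By Theorem \ref{main}(ii), $\mathcal T_TA>\tau_{cT}A$ for some $T$. This inequality persists for every $f$ that is uniformly close to $f_0$. By iteration and Theorem \ref{main}(i), $c_*(f)\ge c$ for such $f$. Among these are ignition and bistable reactions with $f\le f_0$, and they satisfy $c_0(f)\le2\sqrt d$ by (F1).
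\end{proof}

\subsection{Large diffusion on the road}

\begin{proof}[Proof of Theorem \ref{large}(i)]
The upper bound is \eqref{rough}. Since $c_*\ge c_0$, we only need the lower bound for large $D$.

Let $I\subset(\sigma,1)$ be a compact interval. Let $j\ge0$ be a nonzero smooth function supported in the interior of $I$. Let $J$ be smooth and compactly supported in $[0,\infty)$, with $J(0)=1$ and $dJ'(0)=\nu$. The function $N(y)=(1+2\nu y/d)^{1/2}$ satisfies the same two conditions at $0$, and $N''<0$. After multiplying $j$ by a small constant, we have, for all small $\eta>0$,
\[
m+j(m)J(y)-\eta N(y)\in I\quad\text{and}\quad d\,j(m)|J''(y)|\le\min_If
\]
whenever $m\in\operatorname{supp}j$ and $y\in\operatorname{supp}J$.

Take $m_1$ with $j(m_1)>0$, and let $U$ solve
\[
-U''=\mu(j(U)-2\eta),\qquad U(0)=m_1,\quad U'(0)=0.
\]
For small $\eta$, we have $\int_m^{m_1}(j-2\eta)>0$ for all $m\in[0,m_1)$. Hence $0<U\le m_1$ on some interval $(-\ell,\ell)$, and $U(\pm\ell)=0$. For $|x|\le\ell$, set
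\[
V(x,y)=U(x)+j(U(x))J(y)-\eta N(y).
\]
Then $V<1$, the set $\{V\ge0\}$ is compact, and $V<0$ for $x=\pm\ell$. On $y=0$,
\[
U''+\mu(V-U)=\mu\eta,\qquad-d\partial_yV=\nu(U-V).
\]
Since $f\ge0$, we also have $d\partial_{yy}V+f(V)\ge d\eta|N''|>0$ on $\{V\ge0\}$.

These functions do not depend on $D$, and the inequalities are strict on compact sets. So there is $\gamma_0>0$ such that $(U_+,V_+)(x/\sqrt D-\gamma_0t,\,y)$, extended by zero, is a generalized subsolution in $\HH$ for all large $D$. It is compactly supported and less than $1$, so it can be placed below an invading solution. Theorem \ref{main} gives $c_*\ge\gamma_0\sqrt D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}(ii)]
We have $F(m)<0$, hence $F\le0$ on $[0,m]$. Let $q$ solve $dq''+f(q)=0$ with $q(0)=m$ and $q'(0)=-\sqrt{-2F(m)/d}$. By the first integral, $q$ is decreasing and stays in $[0,m]$. The assumption reads $-dq'(0)\ge\nu(1-m)$. With $\lambda=\sqrt{L/d}$ and $c=2\sqrt{dL}$, the couple
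\[
\big(1,\ \min\{1,\ q(y)+Ce^{-\lambda(x-ct)}\}\big)
\]
is therefore a generalized supersolution in $\HH$, whatever $D$ and $\mu$. For large $C$, it lies above any given compactly supported datum. Thus $\limsup_{t\to\infty}v(t,c't,0)\le m<1$ for every $c'>c$. By Theorem \ref{main}(ii), $c_*\le c$.
\end{proof}

\end{document}
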